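\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\B{\mathbb{B}}
\def\d{\mathrm{d}}
\def\Cov{\mathrm{Cov}}
\def\1{\mathbf{1}}

\title{\textbf{Sharp propagation of chaos for stable-driven particles\\ with distributional interaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles in $\R^d$, driven by independent isotropic $\alpha$-stable processes, $\alpha\in(1,2)$, and interacting in the mean-field scaling through a kernel $K\in\B^\beta_{p,\infty}$ with $\frac{1-\alpha+d/p}{2}<\beta<0$. The initial positions are i.i.d.\ with an arbitrary law. Let $F_k$ be the joint density of $k$ particles and $m$ the McKean--Vlasov density. We prove, for all $k\le N$, that $|\log(F_k/m^{\otimes k})|\le Ck^2/N$ almost everywhere and that the relative entropy is at most $Ck^2/N^2$. The latter rate is optimal. The proof rests on a two-sided heat kernel bound whose constant does not depend on $N$. It is obtained from a Duhamel formula and Besov duality, after normalizing by the system in which one particle is decoupled.
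\end{abstract}

\paragraph{Keywords} Propagation of chaos, stable noise, singular interaction, heat kernel estimates.
\paragraph{Classification (MSC 2020)} 60K35, 60H10, 60G52, 35K08.

\section{Introduction and notation}

We fix $d\ge1$, $\alpha\in(1,2)$ and a time horizon $T>0$.

\subsection{Scope and earlier work}

Our object is the \emph{formal} particle system
\begin{equation}\label{ps}
\d X^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\,\d t+\d Z^i_t,\qquad X^i_0=\xi_i,\qquad 1\le i\le N.
\end{equation}
The $Z^i$ are independent isotropic $\alpha$-stable processes, and the $\xi_i$ are i.i.d.\ with law $\mu$ and independent of the noise. The kernel $K$ may be a distribution. Propagation of chaos is the assertion that, as $N\to\infty$, any $k$ particles behave as independent copies of the solution of
\begin{equation}\label{mv}
\d X_t=K*m_t(X_t)\,\d t+\d Z_t,\qquad m_t=\mathrm{Law}(X_t),\qquad m_0=\mu.
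\end{equation}
For bounded Lipschitz kernels it follows from the coupling argument of \cite{Szn91}.

Let us begin with Brownian noise, for which singular kernels have been studied extensively. Jabin and Wang \cite{JW18} bounded the relative entropy of the whole system for a class of $W^{-1,\infty}$ kernels. This gives an entropy of order $k/N$ for $k$ particles. Lacker \cite{Lac23} discovered that the optimal order is $k^2/N^2$, and proved it for bounded kernels among others. S.~Wang \cite{Wan24} reached this order for divergence-free $W^{-1,\infty}$ kernels at high temperature. Kernels in Lebesgue spaces are treated in \cite{HRZ24}, and fractional Brownian noise in \cite{GLM24}.

The entropy arguments rely on Girsanov's theorem, or on a dissipation that controls a full gradient. Both tools are lost when $\alpha<2$. A change of drift then produces mutually singular laws on path space, and the dissipation controls only $\alpha/2$ derivatives.

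For stable noise, the limit equation is nevertheless well understood. Chaudru de Raynal, Jabir and Menozzi \cite{CJM} solved \eqref{mv} for every initial law when $K$ is a Besov distribution with $\beta>1-\alpha+d/p$. Much less is known about \eqref{ps}. Cavallazzi \cite{Cav} obtained weak rates for bounded H\"older drifts. Salem \cite{Sal19} proved convergence, without a rate, for planar kernels of Keller--Segel type. Distributional kernels are allowed in \cite{HJMRZ}, but the interaction there is \emph{moderate}: the kernel is mollified at a scale depending on $N$. To our knowledge, the convergence of the unmollified system for distributional kernels has remained open, and no entropy rate was known even for bounded measurable kernels.

We solve this problem, with Lacker's optimal rate and with a pointwise bound on the relative error of the densities. The method comes from Fitoussi's heat kernel estimates for a single stable-driven SDE with Besov drift \cite{Fit23}. There, the unknown density is divided by a reference kernel, and a H\"older norm of the quotient is estimated by Duhamel's formula, Besov duality and a Gronwall--Volterra lemma. The normalization goes back to \cite{MPZ21}; see \cite{MP26,JM26} for recent developments around it. If one normalizes \eqref{ps} by the free kernel on $\R^{dN}$, the constants blow up with $N$. We use instead the system in which \emph{one} particle is decoupled from the others. Removing a particle is the principle of the cavity method \cite{MPV87} and of the partial Girsanov transforms of \cite{JTT18}.

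The rest of this section fixes the setting. Section \ref{s:main} contains the results and Section \ref{s:tech} states four technical lemmas. In Section \ref{s:smooth} we prove all the estimates for smooth kernels, with constants that involve only a Besov norm. Section \ref{s:limit} removes the smoothness. The technical lemmas are proved in Section \ref{s:proofs}.

\subsection{The noise and its density}

Let $\mathcal L=-(-\Delta)^{\alpha/2}$ be the generator of $Z$, let $\nu(\d z)=c|z|^{-d-\alpha}\d z$ be its L\'evy measure, and let $g_t$ be the density of $Z_t$. It is classical \cite{Kol00,BJ07} that
\begin{equation}\label{g1}
g_t(y)\asymp t^{-d/\alpha}\big(1+|y|/t^{1/\alpha}\big)^{-d-\alpha},\qquad |\nabla^lg_t|\lesssim t^{-l/\alpha}g_t\quad(l=1,2).
\end{equation}
In particular, for $|z|\le(2t)^{1/\alpha}$ and $t\le s\le3t$,
\begin{equation}\label{g2}
g_t(\cdot+z)\asymp g_t,\qquad g_s\asymp g_t,\qquad \1_{|y|>t^{1/\alpha}}\,\nu(\d y)\lesssim t^{-1}g_t(y)\,\d y.
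\end{equation}
Moreover, for all $z\in\R^d$, $\rho\in(0,1)$ and $l\in\{0,1\}$,
\begin{equation}\label{g3}
|\nabla^lg_t(\cdot+z)-\nabla^lg_t|\lesssim t^{-(l+\rho)/\alpha}|z|^\rho\big(g_t+g_t(\cdot+z)\big).
\end{equation}

\subsection{Notation and definitions}

We assume that $K\in\B^\beta_{p,\infty}(\R^d,\R^d)$, with $p\in(1,\infty]$ and norm $\|K\|$, where
\begin{equation}\label{GR}\tag{GR}
\frac{1-\alpha+d/p}{2}<\beta<0.
\end{equation}
This is the condition of \cite{CM22,Fit23} for a single SDE with a time-independent drift. Put
\[
\delta=\frac dp-\beta,\qquad\theta=\frac{\alpha-1-\delta}{\alpha}.
\]
Then \eqref{GR} says that $0<-\beta<\alpha\theta$. We let $\rho\in(0,1)$ be the midpoint of $(-\beta,\alpha\theta)$.

\begin{itemize}
\item Constants, including those implied by $\lesssim$ and $\asymp$, depend only on $d,\alpha,\beta,p,T$ and an upper bound for $\|K\|$, unless a subscript says otherwise. They never depend on $N$, $k$ or $\mu$. Times lie in $(0,T]$.
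\item For $z\in\R^d$, the vector $z^i\in(\R^d)^N$ has $z$ in position $i$ and $0$ elsewhere. We write $\Delta^i_zv=v(\cdot+z^i)-v$ and $\nabla_i=\nabla_{x_i}$. The operator $S^i_t$ is convolution with $g_t$ in the variable $x_i$.
\item $\Gamma_i(u,v)=\int\Delta^i_zu\,\Delta^i_zv\,\nu(\d z)$ and $\Gamma_i(v)=\Gamma_i(v,v)$.
\item $\ell_t(z)=1\wedge(|z|/t^{1/\alpha})$, so that $\int\ell_t^2\,\d\nu=c/t$.
\item $C_b^\infty$ denotes the bounded functions with bounded derivatives of all orders, and $\mathcal C_+$ those among them with a positive infimum.
\item $\bar g_t=g_t*\mu$. For $f$ on $\R^d$, the norm $\|f\|_t$ is the least $a$ such that, for a.e.\ $(y,z)$ with $|z|\le t^{1/\alpha}$,
\[
|f(y)|\le a\,\bar g_t(y),\qquad|f(y+z)-f(y)|\le a\,\ell_t(z)^\rho\,\bar g_t(y).
\]
\end{itemize}

When $K\in C_b^\infty$, the system \eqref{ps} is classical. Let $P_t$ be its semigroup and $L$ its generator. The part of $L$ that couples particle $i$ to the others is
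\[
V_i=\frac1N\sum_{j\ne i}\big[K(x_i-x_j)\cdot\nabla_i+K(x_j-x_i)\cdot\nabla_j\big].
\]
The operator $L-V_i$ generates the \emph{cavity semigroup} $Q^i_t=S^i_t\hat P^i_t=\hat P^i_tS^i_t$. Here $\hat P^i_t$ acts on $(x_j)_{j\ne i}$. It is the semigroup of the system of $N-1$ particles with kernel $\frac{N-1}{N}K$.

For a singular kernel, both equations are understood as limits. Let $K^n$ be the convolution of $K$ with a smooth compactly supported mollifier at scale $1/n$.

\begin{propo}\label{p:def}
Assume \eqref{GR}. The following limits exist and do not depend on the mollifier.
\begin{enumerate}
\item[(a)] For fixed $N$, the transition kernels of \eqref{ps} with kernel $K^n$ converge in total variation, uniformly in $(t,x)$, to those of a Feller semigroup $P_t$.
\item[(b)] The marginal laws of \eqref{mv} with kernel $K^n$ converge in total variation to densities $m_t\asymp\bar g_t$. These form the unique solution with $\sup_t\|m_t\|_t<\infty$ of
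\begin{equation}\label{fp}
m_t=\bar g_t-\int_0^t\nabla g_{t-s}*\big(m_s\,K*m_s\big)\,\d s.
\end{equation}
\end{enumerate}
\end{propo}

The solution of \eqref{ps} is, by definition, the Feller process in (a). The same approximation is used to construct solutions in \cite{CM22,CJM}.

\section{Main results}\label{s:main}

\begin{theorem}[Heat kernel bounds uniform in $N$]\label{t:hk}
Assume \eqref{GR}. There is $C\ge1$ such that, for all $N\ge2$, $i\le N$, $t\in(0,T]$ and $x\in\R^{dN}$,
\begin{equation}\label{hk}
C^{-1}Q^i_t(x,\cdot)\le P_t(x,\cdot)\le C\,Q^i_t(x,\cdot).
\end{equation}
\end{theorem}

Since $\hat P^i_t$ is again a particle semigroup, \eqref{hk} can be iterated. Given $X_0=x$, the vector $(X^1_t,\dots,X^k_t)$ therefore has a density lying between $C^{-k}$ and $C^k$ times $\prod_{i\le k}g_t(y_i-x_i)$. We write $F_k=F_{N,k}(t,\cdot)$ for its density under the i.i.d.\ initial condition, and $\mathcal H(f\,|\,f')=\int f\log(f/f')$.

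\begin{theorem}[Propagation of chaos]\label{t:chaos}
Assume \eqref{GR}. There is $C$ such that, for every probability measure $\mu$, all $1\le k\le N$ with $N\ge2$, and all $t\in(0,T]$,
\begin{gather}
e^{-Ck^2/N}\,m_t^{\otimes k}\le F_k\le e^{Ck^2/N}\,m_t^{\otimes k}\quad\text{a.e.},\label{pw}\\
\mathcal H\big(F_k\,|\,m_t^{\otimes k}\big)\le C\,\frac{k^2}{N^2}.\label{ent}
\end{gather}
In particular, $\|F_k-m_t^{\otimes k}\|_{L^1}\le Ck/N$ by Pinsker's inequality.
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
There are $K\in C_c^\infty$, a law $\mu$, a time $t\in(0,T]$, and constants $c,k_0>0$ such that $\mathcal H(F_k\,|\,m_t^{\otimes k})\ge ck^2/N^2$ whenever $k_0\le k\le N$.
\end{theorem}

\begin{remark}[Admissible kernels]
Condition \eqref{GR} covers all bounded kernels, all $K\in L^p$ with $p>d/(\alpha-1)$, and all distributions in $\B^\beta_{\infty,\infty}$ with $\beta>(1-\alpha)/2$. It also covers $\pm x/|x|^{1+s}$ for $0<s<\alpha-1$, by taking $p$ slightly above $d/s$ and $\beta=d/p-s$. No sign, smallness or divergence condition is imposed.
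\end{remark}

\begin{remark}[Limitations]
The constants depend on $T$. The proof uses \eqref{g2}, so it does not apply to $\alpha=2$. Condition \eqref{GR} is stronger than the condition of \cite{CJM} for the limit equation. It appears naturally already for $N=2$, where $X^1-X^2$ solves an SDE whose drift is the odd part of $K$.
\end{remark}

\noindent The argument has four steps.
\begin{itemize}
\item We expand $P_t$ around $Q^i_t$ and estimate normalized H\"older norms, one particle at a time. This gives Theorem \ref{t:hk}.
\item The same expansion shows that one particle influences a group of $k$ others by $O(k/N)$ in a pointwise sense, and by $O(\sqrt k/N)$ in an $L^2$ sense.
\item A martingale decomposition turns these bounds into covariance estimates.
\item The covariance estimates close the equation for $F_1$, and we then add the particles one by one.
\end{itemize}

\section{Technical lemmas and Besov spaces}\label{s:tech}

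We need two facts from \cite[Sections 2.5.12 and 2.11.2]{Tri83}. Let $p'$ be conjugate to $p$. The space $\B^\beta_{p,\infty}$ is the dual of $\B^{-\beta}_{p',1}$, and for $0<-\beta<1$,
\begin{equation}\label{besov}
\|f\|_{\B^{-\beta}_{p',1}}\asymp\|f\|_{L^{p'}}+\int_{|z|\le1}\|f(\cdot+z)-f\|_{L^{p'}}\,|z|^{\beta-d}\,\d z.
\end{equation}

\begin{lemma}[Normalized duality]\label{l:dual}
Let $W\ge0$ be integrable on $\R^d$, with $W(y+z)\le HW(y)$ for $|z|\le t^{1/\alpha}$. Suppose that $|f|\le W$ and $|f(y+z)-f(y)|\le\ell_t(z)^\rho W(y)$ for a.e.\ $(y,z)$ with $|z|\le t^{1/\alpha}$. Then, for every $y_0$,
\[
|\langle K(y_0\pm\cdot),f\rangle|\le C_H\|K\|\,t^{-\delta/\alpha}\int W.
\]
In particular, $\|K*f\|_\infty\lesssim\|K\|\,t^{-\delta/\alpha}\|f\|_t$.
\end{lemma}

A \emph{$t$-weight} with constant $H$ is a bounded Borel function $w$ on $\R^{dN}$, with positive infimum, such that $w(x+z^i)\le Hw(x)$ for all $x$, all $i$ and $|z|\le t^{1/\alpha}$. We write $v\prec_{i,t}w$ when
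\[
|\nabla_iv|\le t^{-1/\alpha}w\qquad\text{and}\qquad|\Delta^i_z\nabla_iv|\le t^{-1/\alpha}\ell_t(z)^\rho\,w\quad\text{for }|z|\le t^{1/\alpha}.
\]
By \eqref{g1} and \eqref{g3}, if $W$ is a $t$-weight and $\sigma\le t$, then
\begin{equation}\label{smooth}
S^i_\sigma|h|\le W\quad\Longrightarrow\quad S^i_\sigma h\prec_{i,t}C_H(t/\sigma)^{(1+\rho)/\alpha}\,W.
\end{equation}

The next lemma is a weighted form of Bernstein's theorem that separate H\"older regularity implies joint H\"older regularity.

\begin{lemma}[Mixed regularity]\label{l:mixed}
Let $v\in C_b^\infty$ satisfy $v\prec_{i,t}w$ and $v\prec_{j,t}w$, where $w$ is a $t$-weight with constant $H$. Then $|\Delta^i_z\nabla_jv|\le C_Ht^{-1/\alpha}\ell_t(z)^\rho w$ for $|z|\le t^{1/\alpha}$.
\end{lemma}

All time singularities will be carried by the kernel
\[
\kappa(t,s)=\Big(\frac{t}{t-s}\Big)^{(1+\rho)/\alpha}s^{-1/\alpha}\big(s\wedge(t-s)\big)^{-\delta/\alpha},\qquad0<s<t.
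\]

\begin{lemma}[One Duhamel step]\label{l:step}
Let $K,v\in C_b^\infty$. Suppose that $v\prec_{j,s}w^j$ for every $j$, where the $w^j$ are $s$-weights with constant $H$.
\begin{enumerate}
\item[(a)] For $j\ne i$, $l\in\{i,j\}$ and $\sigma\le T$,
\[
\big|S^i_\sigma\big[K(\pm(x_i-x_j))\cdot\nabla_lv\big]\big|\le C_H\|K\|\,s^{-1/\alpha}(s\wedge\sigma)^{-\delta/\alpha}\,S^i_\sigma(w^i+w^j).
\]
\item[(b)] Let $t>s$, and suppose that $Q^i_{t-s}\big(w^i+\frac1N\sum_jw^j\big)\le W$ for a $t$-weight $W$ with constant $H$. Then $D=Q^i_{t-s}V_iv$ satisfies $|D|\le C_H\kappa(t,s)W$ and $D\prec_{i,t}C_H\kappa(t,s)W$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Gronwall--Volterra]\label{l:gron}
Let $\gamma\in\{0,\rho\}$. Then $\int_0^t\kappa(t,s)s^{-\gamma/\alpha}\d s=c\,t^{\theta-\gamma/\alpha}$ with $c<\infty$. If $a\ge0$ is bounded on $(0,T]$ and
\[
a(t)\le Bt^{-\gamma/\alpha}+M\int_0^t\kappa(t,s)a(s)\,\d s,
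\]
then $a(t)\le C_MBt^{-\gamma/\alpha}$.
\end{lemma}

\section{Estimates for smooth kernels}\label{s:smooth}

In this section $K\in C_b^\infty$. The semigroups $P_t$ and $Q^i_t$ then preserve $C_b^\infty$ and $\mathcal C_+$, and their orbits there are differentiable in time in every $C_b^l$ norm. We use this only to justify computations and to know that certain suprema are finite. For $v_t=P_t\Phi$ and $0\le s_0<t$, Duhamel's formula reads
\begin{equation}\label{duh}
v_t=Q^i_{t-s_0}v_{s_0}+\int_{s_0}^tQ^i_{t-s}V_iv_s\,\d s.
\end{equation}

\subsection{The heat kernel bound}

\begin{proof}[Proof of Theorem \ref{t:hk} for smooth $K$]
Take $\Psi\in\mathcal C_+$, and set $u_t=P_t\Psi$ and $q^i_t=Q^i_t\Psi$. By \eqref{g2}, there is $H_0=H_0(d,\alpha)$ with $q^i_t(\cdot+z^i)\le H_0q^i_t$ for $|z|\le t^{1/\alpha}$.

If $|u_t-q^i_t|\le\frac12q^i_t$ for every $i$, then $u_t$ is a $t$-weight with constant $3H_0$. In that case \eqref{smooth} gives $q^i_t\prec_{i,t}C_0u_t$, with $C_0=C_0(d,\alpha,\rho)$. Consider the property
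\begin{equation}\label{boot}
|u_t-q^i_t|\le\tfrac12q^i_t\quad\text{and}\quad u_t\prec_{i,t}3C_0u_t\qquad\text{for all }i.
\end{equation}
The best constants in these two inequalities are continuous in $t$ and tend to $0$ as $t\to0$, because $u$ and $q^i$ are smooth and bounded below.

Suppose that \eqref{boot} holds on $(0,t]$. For $s<t$ we apply Lemma \ref{l:step}(b) with $w^j=3C_0u_s$. Since
\[
Q^i_{t-s}(6C_0u_s)\le9C_0\,Q^i_{t-s}q^i_s=9C_0\,q^i_t\le18C_0\,u_t,
\]
we may take $W=18C_0u_t$. Formula \eqref{duh} and Lemma \ref{l:gron} give
\[
|u_t-q^i_t|\le C_1t^\theta u_t,\qquad u_t\prec_{i,t}(C_0+C_1t^\theta)\,u_t,
\]
where $C_1$ is independent of $N$ and $\Psi$. Choose $t_0\in(0,T]$ with $C_1t_0^\theta\le\frac16\wedge C_0$. For $t\le t_0$ we have recovered \eqref{boot} with the better constants $\frac14$ and $2C_0$. By continuity, \eqref{boot} holds on all of $(0,t_0]$.

Thus $\frac12Q^i_t\le P_t\le\frac32Q^i_t$ on $\mathcal C_+$ for $t\le t_0$, and hence as kernels. Composing at most $\lceil T/t_0\rceil$ of these inequalities proves \eqref{hk}.
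\end{proof}

We record three consequences of \eqref{hk} and \eqref{g2}. Here $h$ is bounded and has positive infimum.
\begin{enumerate}
\item[(W1)] The function $w=P_{t/2}h$ is a $t$-weight, with a constant independent of $h$, $t$ and $N$. So is $\sqrt w$.
\item[(W2)] This function satisfies $\int\ell_t(z)^2\,w(\cdot+z^i)\,\nu(\d z)\lesssim t^{-1}w$. For $|z|\le t^{1/\alpha}$ use (W1). The remaining part is $\lesssim t^{-1}S^i_tw$, and $S^i_tw\asymp S^i_{3t/2}\hat P^i_{t/2}h\asymp w$.
\item[(W3)] If $h$ does not depend on $x_i$, then $P_th\asymp\hat P^i_th$, which does not depend on $x_i$. If $h(x)=\psi(x_i)$, then $P_th(x)\asymp g_t*\psi(x_i)$.
\end{enumerate}

\subsection{The influence of one particle}

Once \eqref{hk} is known, the normalized estimates become linear. In what follows $\gamma\in\{0,\rho\}$, $B>0$ and $B_t=Bt^{-\gamma/\alpha}$.

\begin{propo}\label{p:lin}
Let $\Phi\in C_b^\infty$ and $v_t=P_t\Phi$. Let $W^i_t$ be $t$-weights with a common constant $H$, bounded below uniformly in $t$, such that
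\begin{equation}\label{wts}
P_{t-s}W^i_s\le W^i_t\quad(s<t),\qquad\frac1N\sum_jW^j_t\le2W^i_t.
\end{equation}
For each $i$, let $h^i_t$ be either $Q^i_t\Phi$ or $\frac2t\int_0^{t/2}Q^i_{t-s}v_s\,\d s$. Assume that $h^i_t\prec_{i,t}B_tW^i_t$ for all $i$ and $t$. Then $v_t\prec_{i,t}C_HB_tW^i_t$. Moreover $r^i_t=v_t-h^i_t$ satisfies, for all $z\in\R^d$,
\begin{equation}\label{rem}
|r^i_t|\le C_Ht^\theta B_tW^i_t,\qquad|\Delta^i_zr^i_t|\le C_Ht^\theta B_t\,\ell_t(z)\big(W^i_t+W^i_t(\cdot+z^i)\big).
\end{equation}
\end{propo}

\begin{proof}
Let $a(t)$ be the least number such that $v_t\prec_{i,t}a(t)W^i_t$ for every $i$. It is a bounded function of $t$. By \eqref{hk} and \eqref{wts},
\[
Q^i_{t-s}\Big(W^i_s+\frac1N\sum_jW^j_s\Big)\lesssim W^i_t.
\]
The function $r^i_t$ is the integral in \eqref{duh}, either with $s_0=0$ or averaged over $s_0\in[0,t/2]$. Put $I(t)=\int_0^t\kappa(t,s)a(s)\d s$. Lemma \ref{l:step}(b) gives
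\[
|r^i_t|\le C_HI(t)W^i_t,\qquad r^i_t\prec_{i,t}C_HI(t)W^i_t.
\]
Hence $a(t)\le B_t+C_HI(t)$. Lemma \ref{l:gron} yields $a(t)\le C_HB_t$ and $I(t)\le C_Ht^\theta B_t$. The increment bound in \eqref{rem} follows from the gradient bound when $|z|\le t^{1/\alpha}$, and from the bound on $|r^i_t|$ otherwise.
\end{proof}

\begin{lemma}[Influence bounds]\label{l:infl}
Let $A\subset\{1,\dots,N\}$ have $k\ge1$ elements. Let $\Psi\in\mathcal C_+$ depend only on $(x_i)_{i\in A}$, and put $w_t=P_t\Psi$.
\begin{enumerate}
\item[(a)] Let $\Phi\in C_b^\infty$ depend only on the same variables, with $|S^i_t\Phi|\le B_tS^i_t\Psi$ for all $i\in A$ and all $t$. Then $u_t=P_t\Phi$ satisfies $|u_t|\lesssim B_tw_t$ and
\[
|\Delta^i_zu_t|\lesssim B_t\,\ell_t(z)\times\begin{cases}w_t+w_t(\cdot+z^i),&i\in A,\\ \frac kN\,t^\theta\,w_t,&i\notin A.\end{cases}
\]
\item[(b)] Let $q\in\{1,2\}$ and $Y_t=(P_t(\Psi^q))^{1/q}$. Then
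\begin{gather}
|\Delta^i_zw_t|\lesssim\frac{k^{1/q}}{N}\,t^\theta\,\ell_t(z)\,Y_t\qquad(i\notin A),\label{out}\\
\sum_{i\in A}\int\ell_t(z)\,|\Delta^i_zw_t|\,\nu(\d z)\lesssim k^{1/q}\,t^{-1}\,Y_t.\label{in}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $W^i_t=(\1_{i\in A}+k/N)w_t$ and $h^i_t=Q^i_t\Phi$. These are weights by (W1), and \eqref{wts} holds. If $i\notin A$, then $h^i_t$ does not depend on $x_i$. If $i\in A$, write $h^i_t=S^i_{t/2}(\hat P^i_tS^i_{t/2}\Phi)$. The hypothesis, \eqref{hk} and \eqref{smooth} give $|h^i_t|\lesssim B_tw_t$ and $h^i_t\prec_{i,t}CB_tw_t$. The claims follow from \eqref{rem}, together with (W3) when $i\notin A$.

(b) For $q=1$, apply (a) with $\Phi=\Psi$, $B=1$ and $\gamma=0$, and then use (W2).

Let $q=2$. We use the semigroup interpolation behind reverse Poincar\'e inequalities \cite{BGL14}. Since $L(uv)-uLv-vLu=\sum_i\Gamma_i(u,v)$, we have
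\[
P_t(\Psi^2)-w_t^2=\sum_i\int_0^tP_{t-s}\Gamma_i(w_s)\,\d s.
\]
Define
\[
E^i_t=\int_0^{t/2}P_{t-s}\Gamma_i(w_s)\,\d s,\qquad W^i_t=\Big(\1_{i\in A}E^i_t+\frac k{N^2}Y_t^2\Big)^{1/2}.
\]
Then $\sum_iE^i_t\le Y_t^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{sumW}
\sum_jW^j_t\le2\sqrt k\,Y_t\le2NW^i_t.
\end{equation}
The function $(W^i_t)^2$ has the form $P_{t/2}h$, so (W1) and (W2) apply to it. Also $P_{t-s}E^i_s\le E^i_t$, so \eqref{wts} follows from Jensen's inequality.

For $i\notin A$ take $h^i_t=Q^i_t\Psi$, which does not depend on $x_i$. For $i\in A$ take $h^i_t=\frac2t\int_0^{t/2}Q^i_{t-s}w_s\,\d s$. To estimate the latter, note that $S^i_\sigma$ commutes with translations. Hence, for $f\in C_b^\infty$,
\[
S^i_\sigma(f^2)-(S^i_\sigma f)^2=\int_0^\sigma S^i_{\sigma-r}\Gamma_i(S^i_rf)\,\d r\le\sigma\,S^i_\sigma\Gamma_i(f).
\]
For $l=1,2$ we have $\int\nabla^lg_\sigma=0$. Subtracting the mean and using \eqref{g1} and Cauchy--Schwarz, we obtain
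\[
|\nabla_i^lS^i_\sigma f|^2\lesssim\sigma^{1-2l/\alpha}\,S^i_\sigma\Gamma_i(f).
\]
We use this with $f=w_s$ and $\sigma=t-s\in[t/2,t]$. Jensen's inequality and \eqref{hk} give
\[
|\nabla_i^lh^i_t|^2\lesssim t^{-2l/\alpha}E^i_t\quad(l=1,2),\qquad\Gamma_i(h^i_t)\le\frac2t\int_0^{t/2}Q^i_{t-s}\Gamma_i(w_s)\,\d s\lesssim t^{-1}E^i_t.
\]
In particular $h^i_t\prec_{i,t}CW^i_t$, and Proposition \ref{p:lin} applies with $\gamma=0$.

For $i\notin A$ we have $W^i_t=\sqrt k\,Y_t/N$, so \eqref{rem} and (W3) give \eqref{out}. For $i\in A$, \eqref{rem} and (W2) give $\Gamma_i(r^i_t)\lesssim t^{-1}(W^i_t)^2$. Therefore $\Gamma_i(w_t)\lesssim t^{-1}(W^i_t)^2$, and
\[
\int\ell_t(z)|\Delta^i_zw_t|\,\nu(\d z)\le(c/t)^{1/2}\,\Gamma_i(w_t)^{1/2}\lesssim t^{-1}W^i_t.
\]
Summing over $i\in A$ and using \eqref{sumW} proves \eqref{in}.
\end{proof}

\subsection{Covariances}

\begin{propo}\label{p:cov}
Let $\phi\in C_b^\infty(\R^d)$ and $\psi\in\mathcal C_+(\R^d)$ satisfy $|g_t*\phi|\le B_t\,g_t*\psi$ for all $t$. Let $\Psi\in\mathcal C_+$ depend only on $(x_i)_{i\in A}$, where $A\subset\{2,\dots,N\}$ has $k$ elements. Then, for $q\in\{1,2\}$,
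\begin{equation}\label{cov}
\big|\Cov\big(\phi(X^1_t),\Psi(X_t)\big)\big|\lesssim\frac{k^{1/q}}{N}\,t^\theta B_t\;\E\psi(X^1_t)\;\big(\E\Psi(X_t)^q\big)^{1/q}.
\end{equation}
\end{propo}

\begin{proof}
Write $\eta=k^{1/q}/N$, $\mathsf a=\E\psi(X^1_t)$ and $\mathsf b=(\E\Psi(X_t)^q)^{1/q}$. Let $u_\tau$ and $\omega_\tau$ be the images under $P_\tau$ of $x\mapsto\phi(x_1)$ and $x\mapsto\psi(x_1)$. Let $w_\tau$ and $Y_\tau$ be as in Lemma \ref{l:infl}(b). Differentiating $s\mapsto\E[(u_{t-s}w_{t-s})(X_s)]$ gives
\begin{equation}\label{split}
\Cov\big(\phi(X^1_t),\Psi(X_t)\big)=\Cov\big(u_t(\xi),w_t(\xi)\big)+\int_0^t\E\sum_i\Gamma_i(u_{t-s},w_{t-s})(X_s)\,\d s.
\end{equation}

\emph{Contribution of the noise.} We bound the increments of $u_\tau$ by Lemma \ref{l:infl}(a), applied to the set $\{1\}$. There are three cases.
\begin{itemize}
\item For $i=1$, \eqref{out} and (W2) give $|\Gamma_1(u_\tau,w_\tau)|\lesssim\eta B_\tau\tau^{\theta-1}\omega_\tau Y_\tau$.
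\item For $i\ne1$ we have $|\Delta^i_zu_\tau|\lesssim N^{-1}\tau^\theta B_\tau\ell_\tau(z)\omega_\tau$. By \eqref{in}, the sum over $i\in A$ obeys the same bound as the term $i=1$.
\item By \eqref{out}, each remaining index contributes $\lesssim N^{-1}\eta B_\tau\tau^{2\theta-1}\omega_\tau Y_\tau$.
\end{itemize}
Thus $\sum_i|\Gamma_i(u_\tau,w_\tau)|\lesssim\eta B_\tau\tau^{\theta-1}\omega_\tau Y_\tau$.

By (W3), $\omega_\tau\asymp g_\tau*\psi(x_1)$ and $Y_\tau\asymp(\hat P^1_\tau(\Psi^q))^{1/q}$. The latter function does not depend on $x_1$. By \eqref{hk}, the law of $X_s$ is comparable to its law under the cavity dynamics, in which particle $1$ is independent of the others. Jensen's inequality and one more use of \eqref{hk} then give
\[
\E\big[(\omega_{t-s}Y_{t-s})(X_s)\big]\lesssim\mathsf{ab}.
\]
Since $\gamma/\alpha<\theta$, the integral in \eqref{split} is $\lesssim\eta\,t^\theta B_t\,\mathsf{ab}$.

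\emph{Contribution of the initial data.} Let $D_i$ and $D_i'$ be the martingale increments of $u_t(\xi)$ and $w_t(\xi)$ along the filtration $\sigma(\xi_1,\dots,\xi_i)$. The first term on the right of \eqref{split} equals $\sum_i\E[D_iD_i']$. Lemma \ref{l:infl}(a) and (W3) give
\[
\E|D_1|\lesssim B_t\mathsf a,\qquad|D_i|\lesssim N^{-1}t^\theta B_t\,g_t*\psi(\xi_1)\quad(i\ge2).
\]
By (W3) we also have $\E[Y_t(\xi)^q\,|\,\xi_1]\lesssim\mathsf b^q$. Hence \eqref{out} gives $\E[|D_i'|\,|\,\xi_1]\lesssim\eta t^\theta\mathsf b$ for $i\notin A$. For $i=1$ this is a bound on $|D_1'|$ itself. Finally, as $w_t\le Y_t$,
\[
\sum_{i\in A}\E\big[|D_i'|\,\big|\,\xi_1\big]\le2k^{1/q}\,\E\big[w_t(\xi)^q\,\big|\,\xi_1\big]^{1/q}\lesssim k^{1/q}\,\mathsf b.
\]
Here we used the triangle inequality if $q=1$, and Cauchy--Schwarz with the orthogonality of the increments if $q=2$. Since $\E[g_t*\psi(\xi_1)]\asymp\mathsf a$, these bounds add up to $\sum_i\E|D_iD_i'|\lesssim\eta\,t^\theta B_t\,\mathsf{ab}$.
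\end{proof}

\subsection{Comparison with the limit equation}

\begin{proof}[Proof of Theorem \ref{t:chaos} for smooth $K$]
\emph{Step 1: one particle against $k$ others.} Integrating \eqref{hk} gives
\begin{equation}\label{comp}
F_1\asymp\bar g_t,\qquad F_{k+1}\asymp F_1\otimes F_k.
\end{equation}
Apply \eqref{cov} with $\phi=\psi$, $B=1$ and $\gamma=0$. By approximation, the inequality extends to all bounded Borel $\psi,\Psi\ge0$. For $q=1$ it yields
\begin{equation}\label{c1}
|F_{k+1}-F_1\otimes F_k|\lesssim\frac kN\,F_1\otimes F_k\quad\text{a.e.}
\end{equation}
For $q=2$ it extends to signed $\Psi$, by taking positive and negative parts. Let $\Psi$ range over a countable dense set of bounded functions in $L^2(F_k)$. Since $\psi\ge0$ is arbitrary, we get for a.e.\ $y\in\R^d$
\begin{equation}\label{c2}
\int\Big(\frac{F_{k+1}(y,\cdot)}{F_1(y)F_k}-1\Big)^2F_k\lesssim\frac k{N^2}.
\end{equation}

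\emph{Step 2: regularity in the forward variable.} Let $\psi_0\in\mathcal C_+(\R^d)$ and $z\ne0$. By \eqref{g3}, the functions $\phi=\psi_0(\cdot-z)-\psi_0$ and $\psi=\psi_0(\cdot-z)+\psi_0$ satisfy the hypothesis of Proposition \ref{p:cov} with $\gamma=\rho$ and $B=C|z|^\rho$. Put $G_t=F_2-F_1\otimes F_1$, which is a symmetric function.

We use the bound $|u_t|\lesssim B_tw_t$ of Lemma \ref{l:infl}(a), and \eqref{cov} with $k=q=1$. As $\psi_0$ is arbitrary, these two bounds, together with \eqref{comp} and \eqref{c1}, give
\begin{equation}\label{reg}
\|F_1(t)\|_t\lesssim1,\qquad\|G_t(y,\cdot)\|_t\lesssim N^{-1}\bar g_t(y)\quad\text{for a.e.\ }y.
\end{equation}

\emph{Step 3: the first marginal.} By It\^o's formula and exchangeability, $f=F_1$ solves
\begin{equation}\label{approx}
f_t=\bar g_t-\int_0^t\nabla g_{t-s}*\big(f_s\,K*f_s+R_s\big)\,\d s,
\end{equation}
where
\[
R_s(y)=\frac{N-1}N\int K(y-y')G_s(y,y')\,\d y'-\frac1Nf_s(y)\,K*f_s(y).
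\]
Lemma \ref{l:dual} and \eqref{reg} show that $|R_s|\lesssim N^{-1}s^{-\delta/\alpha}\bar g_s$.

Equation \eqref{approx} is stable in the following sense. Let $f$ and $f'$ solve it with data $(K,R)$ and $(K',R')$, where the kernels need not be smooth. Assume that $\|K\|,\|K'\|,\|f_t\|_t,\|f'_t\|_t\le M$ and that $|R_s|+|R'_s|\le\varepsilon s^{-\delta/\alpha}\bar g_s$. We claim that
\begin{equation}\label{stab}
\sup_t\|f_t-f'_t\|_t\le C_M\big(\varepsilon+\|K-K'\|\big).
\end{equation}
Indeed, Lemma \ref{l:dual} gives
\[
|f_s\,K*f_s-f'_s\,K'*f'_s|\le C_M\,s^{-\delta/\alpha}\big(\|f_s-f'_s\|_s+\|K-K'\|\big)\bar g_s.
\]
Moreover, if $|h|\le s^{-\delta/\alpha}\bar g_s$, then \eqref{g1}--\eqref{g3} and $g_{t-s}*\bar g_s=\bar g_t$ give
\[
\|\nabla g_{t-s}*h\|_t\lesssim(t-s)^{-1/\alpha}\Big(\frac t{t-s}\Big)^{\rho/\alpha}s^{-\delta/\alpha}\le\kappa(t,s).
\]
Lemma \ref{l:gron} now proves \eqref{stab}.

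It follows that $(F_{N,1})_N$ is a Cauchy sequence for the norm $\sup_t\|\cdot\|_t$. Its limit $m$ solves \eqref{fp} and satisfies $m_t\asymp\bar g_t$ and $\|m_t\|_t\lesssim1$. Since $K$ is smooth, the coupling argument of \cite{Szn91} identifies $m_t$ with the law of \eqref{mv}. By \eqref{stab},
\begin{equation}\label{c3}
|F_1-m_t|\lesssim N^{-1}m_t.
\end{equation}

\emph{Step 4: adding particles.} Set $F_0=1$. For $0\le j<N$, let $\Lambda_j=F_{j+1}/(m_t\otimes F_j)$. By \eqref{comp}, \eqref{c1} and \eqref{c3}, we have $\Lambda_j\asymp1$ and $|\Lambda_j-1|\lesssim(j+1)/N$. Hence $|\log\Lambda_j|\lesssim(j+1)/N$. Summing over $j<k$ gives \eqref{pw}.

The chain rule for the entropy and the inequality $\log r\le r-1$ give
\[
\mathcal H(F_k\,|\,m_t^{\otimes k})=\sum_{j<k}\int F_{j+1}\log\Lambda_j\le\sum_{j<k}\int(\Lambda_j-1)^2\,m_t\otimes F_j.
\]
By \eqref{c2} and \eqref{c3}, the $j$-th term is $\lesssim(j+1)/N^2$. This proves \eqref{ent}.
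\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Fix a unit vector $e$ and let $\mu$ be uniform on $\{0,e\}$. Choose $K,\phi\in C_c^\infty$ with $K(y)=-y$ and $\phi(y)=e\cdot y$ for $|y|\le2$. Constants in this proof may depend on these choices. Let $b(t)=\Cov(\phi(X^1_t),\phi(X^2_t))$. Then $b(0)=0$ and
\[
b'(t)=2\,\Cov\Big(\mathcal L\phi(X^1_t)+\frac1N\sum_{j\ge2}K(X^1_t-X^j_t)\cdot\nabla\phi(X^1_t),\ \phi(X^2_t)\Big).
\]
Apart from the term $j=2$, these are covariances between particle $2$ and at most two other particles. After adding constants to make the functions positive, \eqref{cov} bounds their total by $Ct^\theta/N$.

The drift is bounded uniformly in $N$. So as $t\to0$, uniformly in $N$, the covariance of $K(X^1_t-X^2_t)\cdot\nabla\phi(X^1_t)$ and $\phi(X^2_t)$ tends to $\Cov(e\cdot(\xi_2-\xi_1),e\cdot\xi_2)=\frac14$. We can therefore fix $t>0$ such that $b(t)\ge t/(4N)$ for all $N$.

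Let $\bar\phi=\phi-\int\phi\,m_t$ and $\Sigma=k^{-1}\big(\sum_{i\le k}\bar\phi(y_i)\big)^2$. By \eqref{c3}, for $k$ larger than some $k_0$,
\[
\int\Sigma\,\big(F_k-m_t^{\otimes k}\big)\ge(k-1)\,b(t)-\frac CN\ge\frac{tk}{8N}.
\]
By Hoeffding's inequality, $\Sigma$ has exponential tails under $m_t^{\otimes k}$, uniformly in $k$. Its centered log-Laplace transform is thus at most $C\lambda^2$ for $0\le\lambda\le\lambda_0$. The variational formula for the entropy gives
\[
\mathcal H(F_k\,|\,m_t^{\otimes k})\ge\lambda\,\frac{tk}{8N}-C\lambda^2.
\]
It remains to take $\lambda$ equal to a small multiple of $k/N$.
\end{proof}

\section{From smooth kernels to singular ones}\label{s:limit}

Decrease $\beta$ slightly, keeping $\rho$ unchanged and preserving $\rho\in(-\beta,\alpha\theta)$. For this new value of $\beta$, the kernels $K^n\in C_b^\infty$ converge to $K$ in $\B^\beta_{p,\infty}$. Their norms are bounded by a multiple of the original norm of $K$. The constants of Section \ref{s:smooth} are therefore uniform in $n$.

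\paragraph{The particle system.}
Let $K,K'$ be smooth kernels, with semigroups $P,P'$. Let $\Phi\in C_b^\infty$ with $|\Phi|\le1$. Put $v'_t=P'_t\Phi$, $e_t=P_t\Phi-v'_t$ and $S_t=S^1_t\cdots S^N_t$. Then
\[
e_t=\frac1N\sum_{i\ne j}\int_0^tS_{t-s}\Big[K(x_i-x_j)\cdot\nabla_ie_s+(K-K')(x_i-x_j)\cdot\nabla_iv'_s\Big]\,\d s.
\]
Proposition \ref{p:lin} with $W^i_t\equiv1$ gives $v'_s\prec_{i,s}C$ for all $i$. Let $a(s)$ be the least constant such that $e_s\prec_{i,s}a(s)$ for all $i$.

Write $S_{t-s}=S_\sigma S_\sigma$ with $\sigma=(t-s)/2$. We apply Lemma \ref{l:step}(a) to the inner factor and \eqref{smooth} to the outer one, both with constant weights. This gives
\[
a(t)+\|e_t\|_\infty\le C_N\int_0^t\kappa(t,s)\big(a(s)+\|K-K'\|\big)\,\d s.
\]
By Lemma \ref{l:gron}, $\|e_t\|_\infty\le C_N\|K-K'\|$.

The transition kernels associated with $K^n$ thus form a Cauchy sequence in total variation, uniformly in $(t,x)$, and the limit does not depend on the mollifier. A uniform limit of Feller semigroups is Feller. This proves Proposition \ref{p:def}(a). The same argument applies to $\hat P^i_t$, which defines $Q^i_t$ for singular $K$. Inequality \eqref{hk} passes to the limit, and Theorem \ref{t:hk} follows.

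\paragraph{The limit equation.}
Let $m^n$ be the solution of \eqref{fp} with kernel $K^n$ found in Step 3. We have $m^n_t\asymp\bar g_t$ and $\|m^n_t\|_t\lesssim1$. By \eqref{stab}, $m^n$ converges for the norm $\sup_t\|\cdot\|_t$. By Lemma \ref{l:dual}, its limit solves \eqref{fp}. Uniqueness follows from \eqref{stab} as well. This proves Proposition \ref{p:def}(b).

\paragraph{Conclusion.}
For fixed $N$, $k$ and $t$, the densities $F_k$ and $m_t^{\otimes k}$ associated with $K^n$ converge in $L^1$. Hence \eqref{pw} is preserved in the limit. So is \eqref{ent}, because relative entropy is jointly lower semicontinuous. Theorem \ref{t:chaos} is proved. \qed

\section{Proofs of the technical lemmas}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:dual}]
Put $\lambda=t^{1/\alpha}$. Averaging $W(y)\le HW(y+z)$ over $|z|\le\lambda$ gives $\|W\|_\infty\le C_H\lambda^{-d}\int W$. By interpolation, $\|W\|_{L^{p'}}\le C_H\lambda^{-d/p}\int W$. For a.e.\ $z\in\R^d$ we have
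\[
\|f(\cdot+z)-f\|_{L^{p'}}\le2\ell_t(z)^\rho\|W\|_{L^{p'}}.
\]
Since $0<-\beta<\rho$, we have $\int_{\R^d}\ell_t(z)^\rho|z|^{\beta-d}\d z=c\lambda^\beta$. Also $1\lesssim\lambda^\beta$, because $t\le T$. So \eqref{besov} gives
\[
\|f\|_{\B^{-\beta}_{p',1}}\le C_H\lambda^{\beta-d/p}\int W.
\]
Duality concludes the proof, as the norm \eqref{besov} is invariant under translations and reflection. For the last assertion take $W=\|f\|_t\,\bar g_t$ and use \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mixed}]
We may assume $i\ne j$. Put $\lambda=t^{1/\alpha}$. Let $M$ be the least constant such that
\[
\max\big(|\Delta^i_z\nabla_jv|,\ |\Delta^j_z\nabla_iv|\big)\le M\lambda^{-1-\rho}|z|^\rho w\qquad\text{for }|z|\le\lambda.
\]
It is finite because $v\in C_b^\infty$ and $\inf w>0$. Fix $R>1$ with $R^{\rho-1}=\frac12$.

If $\lambda/R<|z|\le\lambda$, the gradient bound gives $|\Delta^i_z\nabla_jv|\le(1+H)R^\rho\lambda^{-1-\rho}|z|^\rho w$.

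If $|z|\le\lambda/R$, fix $x$ and choose $\zeta$ parallel to $\Delta^i_z\nabla_jv(x)$ with $|\zeta|=R|z|$. Expanding $\Delta^i_z\Delta^j_\zeta v(x)$ to first order in $x_j$, and separately in $x_i$, gives at the point $x$
\begin{align*}
|\Delta^i_z\Delta^j_\zeta v-\zeta\cdot\Delta^i_z\nabla_jv|&\le(1+H)\lambda^{-1-\rho}|\zeta|^{1+\rho}w,\\
|\Delta^i_z\Delta^j_\zeta v-z\cdot\Delta^j_\zeta\nabla_iv|&\le(1+H)\lambda^{-1-\rho}|z|^{1+\rho}w.
\end{align*}
Subtracting and dividing by $|\zeta|$, we obtain
\[
|\Delta^i_z\nabla_jv|\le\big(R^{\rho-1}M+2(1+H)R^\rho\big)\lambda^{-1-\rho}|z|^\rho w.
\]
The same holds with $i$ and $j$ exchanged. Hence $M\le\frac12M+2(1+H)R^\rho$, which bounds $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:step}]
(a) Fix $x$, and let $x^y$ be the configuration obtained from $x$ by replacing $x_i$ with $y$. The quantity to estimate is $\int K(\pm(y-x_j))\cdot f(y)\,\d y$, where $f(y)=g_\sigma(y-x_i)\nabla_lv(x^y)$. Put
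\[
W(y)=C_H\,s^{-1/\alpha}\,g_\sigma(y-x_i)\,(w^i+w^j)(x^y).
\]
We use \eqref{g2} and \eqref{g3} for the factor $g_\sigma$. For the factor $\nabla_lv$ we use the hypothesis when $l=i$, and Lemma \ref{l:mixed} with $w=w^i+w^j$ when $l=j$. This shows that $f$ and $W$ satisfy the assumptions of Lemma \ref{l:dual} at time $s\wedge\sigma$, which gives (a).

(b) Let $\sigma=(t-s)/2$, and write $D=S^i_\sigma h$ with $h=\hat P^i_{t-s}S^i_\sigma V_iv$. We average (a) over $j$ and use the positivity of $\hat P^i_{t-s}$ to get
\[
S^i_\sigma|h|\le C_H\,s^{-1/\alpha}(s\wedge\sigma)^{-\delta/\alpha}\,Q^i_{t-s}\Big(w^i+\frac1N\sum_jw^j\Big)\le C_H\,s^{-1/\alpha}(s\wedge\sigma)^{-\delta/\alpha}\,W.
\]
This bounds $|D|$. The second assertion follows from \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gron}]
The kernel $\kappa$ is homogeneous of degree $\theta-1$. The function $r\mapsto\kappa(1,r)r^{-\gamma/\alpha}$ has singularities of order $(1+\delta+\gamma)/\alpha$ at $0$ and $(1+\delta+\rho)/\alpha$ at $1$. Both are less than $1$, because $\gamma\le\rho<\alpha-1-\delta$. This proves the first assertion.

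For $\lambda>0$, let $a^*=\sup_tt^{\gamma/\alpha}e^{-\lambda t}a(t)$, which is finite. The hypothesis gives
\[
a^*\le B+Ma^*\,\sup_{t\le T}\,t^\theta\int_0^1\kappa(1,r)\,r^{-\gamma/\alpha}\,e^{-\lambda t(1-r)}\,\d r.
\]
The supremum tends to $0$ as $\lambda\to\infty$. Indeed, times $t\le\epsilon$ contribute at most $c\epsilon^\theta$, and dominated convergence handles $t>\epsilon$. Choosing $\lambda$ so that the supremum is at most $1/(2M)$ gives $a^*\le2B$.
\end{proof}

\end{document}
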